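\documentclass[draft]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage[final,hyperfootnotes=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\title{An Averaging Form of the Union-closed Sets Conjecture via Random Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy proofs of lower bounds for the union-closed sets conjecture estimate a weighted mean of the frequencies of the elements.
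Several natural weightings are known to fail at the conjectured constant $1/2$.
We exhibit one that cannot fail unless the conjecture does.
List the elements by decreasing frequency, and weight each by the amount it adds to the logarithm of the size of the trace of the family.
We prove that the conjecture is equivalent to the assertion that this weighted mean is always at least $1/2$.
It is also equivalent to a trace version of Reimer's theorem, to a sharp inequality for the union of two i.i.d.\ random families, and to its own special case for families with at least $2^{(1-\epsilon)n}$ members.
We show further that every counterexample yields a strictly stronger one, so that the conjecture holds if and only if the optimal constant is attained.
Finally, we refine Reimer's theorem and use the refinement to find the largest fraction of its entropy that a union-closed family can lose in a Z-channel.
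The conjecture itself remains open, and we do not improve the best numerical constant.
\end{abstract}

\section{Introduction}

A family $\F$ of subsets of $[n]:=\{1,\dots,n\}$ is union-closed if it contains the union of any two of its members. All families in this paper are nonempty. We identify sets with vectors in $\{0,1\}^n$ and write $\vee$ for the union. Let $p_i(\F)$ be the fraction of members that contain $i$, let $c(\F):=\max_i p_i(\F)$, and put
\begin{align}
c^*:=\inf\{c(\F)\colon \F \text{ is union-closed and has a nonempty member}\}.
\end{align}
The family $\{\emptyset,\{1\}\}$ gives $c^*\le 1/2$, and Frankl's union-closed sets conjecture asserts that $c^*=1/2$; see the survey \cite{BS}. Logarithms are in base 2, $\bar s:=1-s$, and $h$ is the binary entropy function.

Gilmer \cite{Gil} proved that $c^*>0$ by estimating the entropy of the union of two independent members. His argument was optimized to $c^*\ge\frac{3-\sqrt5}{2}$ in \cite{AHS,CL,Peb,Saw}. Dependent couplings go slightly further \cite{Saw,Yu,Cam}, and Liu \cite{Liu} introduced the conditionally i.i.d.\ couplings with which Costa and Sadhu \cite{CS} and Jiang \cite{Jia} reached $c^*>0.38288$. The last two papers also show that their pointwise estimates cannot reach $0.38289$.

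These proofs bound an average of the frequencies. For the i.i.d.\ coupling the statement is as follows, where $X^{i-1}:=(X_1,\dots,X_{i-1})$.
\begin{prop}[\cite{Gil,CL}]\label{prop_gil}
If $X$ is uniform on a union-closed family $\F$, then
\begin{align}
\sum_{i=1}^n p_i(\F)\,H(X_i|X^{i-1})\ge \frac{3-\sqrt5}{2}\log|\F|.
\end{align}
\end{prop}
The weights $H(X_i|X^{i-1})$ sum to $\log|\F|$, as they should, but the constant is too small. An older theorem of Reimer has the right constant, with weights whose sum is too large.
\begin{prop}[\cite{Rei}]\label{prop_rei}
Every union-closed family satisfies $\sum_{i=1}^n p_i(\F)\ge\frac12\log|\F|$.
\end{prop}

One would like to have both features at once. Averaging statements were a main theme of the Polymath11 project \cite{Gow}, but natural candidates have turned out to be false. The mean frequency can be arbitrarily small for a random element of a smallest member \cite{EIL}, and also for a random element of a random member \cite{Ell20}. Other proposed strengthenings have been refuted as well \cite{Saw,Ell22,Wan}. It is therefore useful to know a strengthening that is safe, in the sense that it follows from the conjecture.

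{\bf Contribution.}
For $R\subseteq[n]$ let $\tr_R\F:=\{A\cap R\colon A\in\F\}$. Label the elements so that $p_1(\F)\ge\dots\ge p_n(\F)$, and define
\begin{align}
\Delta_i:=\log\frac{|\tr_{[i]}\F|}{|\tr_{[i-1]}\F|}.
\label{e_delta}
\end{align}
Then $0\le\Delta_i\le1$ and $\sum_i\Delta_i=\log|\F|$. Our main result (Theorem~\ref{thm_main}) is that the union-closed sets conjecture is \emph{equivalent} to the validity of
\begin{align}
\sum_{i=1}^n \Delta_i\, p_i(\F)\ge\frac12\sum_{i=1}^n\Delta_i
\label{e_avg}
\end{align}
for all union-closed families. Since $\Delta_i\le 1$, this inequality also contains Proposition~\ref{prop_rei}.

The proof applies the idea of independent copies to the family itself. We let the family be random, and show that a random family which shrinks when it is united with independent copies can be converted into an ordinary union-closed family with almost the same frequencies (Section~\ref{sec_random}). This gives \eqref{e_avg} and three other equivalent forms of the conjecture (Section~\ref{sec_main}). It also shows that any family with $c(\F)<1/2$ can be strictly improved, so that $1/2$ is the only value at which the infimum $c^*$ could be attained (Section~\ref{sec_strict}). Section~\ref{sec_uncond} contains unconditional inequalities: the two-family form of the conjecture for intervals, a refinement of Proposition~\ref{prop_rei}, and a sharp bound for the Z-channel. We do not prove \eqref{e_avg}, and we obtain no new numerical lower bound on $c^*$.

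The construction in Section~\ref{sec_random} rests on a known device: take several large classes of sets whose mixed unions are few. It appears in an example of Kahn described in \cite{Wan}, in Ellis, Ivan and Leader \cite{EIL}, and in Wang \cite{Wan}. Here the classes are products of arbitrary union-closed families, which makes the device exact for $c^*$. Weights depending on the membership of one element, which are related to the splitting in Section~\ref{sec_strict}, are used in \cite{Til}. The induction in Section~\ref{sec_reimer} is a randomized variant of Reimer's up-compression, and the interpolation in Section~\ref{sec_z} is a localization scheme in the sense of Chen and Eldan \cite{CE}.

\section{Random Families}\label{sec_random}

For two families write $\F\vee\G:=\{A\cup B\colon A\in\F,\,B\in\G\}$. A family is union-closed exactly when $\F\vee\F=\F$.

\begin{defn}
A \emph{random family} on $[n]$ is a random variable $\bF$ whose values are union-closed families of subsets of $[n]$. Families with a single member, including $\{\emptyset\}$, are allowed. We set $p_i(\bF):=\E[p_i(\F)|_{\F=\bF}]$ and $c(\bF):=\max_ip_i(\bF)$. For i.i.d.\ copies $\bF_1,\bF_2,\dots$ we set
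\begin{align}
H_r(\bF):=\E\log|\bF_1\vee\dots\vee\bF_r|.
\end{align}
We say that $\bF$ is \emph{contracting} if $\sup_{r\ge2}H_r(\bF)<H_1(\bF)$.
\end{defn}

A fixed union-closed family has $H_r=H_1$ for all $r$, and an arbitrarily small perturbation makes it contracting.

\begin{example}\label{ex_full}
Let $\F$ be union-closed with $|\F|\ge2$, and let $0<a<1$. Let $\bF$ equal $\{[n]\}$ with probability $a$, and $\F$ otherwise. Then $H_r(\bF)=\bar a^r\log|\F|$, so $\bF$ is contracting, and $c(\bF)=a+\bar a\,c(\F)$.
\end{example}

The next proposition goes in the opposite direction.

\begin{prop}\label{prop_real}
Let $\bF$ be a contracting random family on $[n]$, and let $\epsilon>0$. There is a union-closed family $\G$ on some ground set $[n']$ such that $|\G|\ge2$ and
\begin{align}
c(\G)\le c(\bF)+\epsilon,\qquad \frac{\log|\G|}{n'}\ge\frac{H_1(\bF)}{n}-\epsilon .
\label{e_real}
\end{align}
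Consequently $c^*$ is the infimum of $c(\bF)$ over all contracting random families.
\end{prop}
\begin{proof}
Suppose that $\bF$ takes $d$ values with positive probability, the smallest of these probabilities being $\lambda$. For each $W$ choose a list $\A_1,\dots,\A_W$ of these values, with repetitions, whose empirical distribution tends to the law of $\bF$ as $W\to\infty$. For $1\le r\le W$ let
\begin{align}
H_r^W:=\E\log\Big|\bigvee_{w\in I}\A_w\Big|,
\end{align}
where $I$ is a uniformly random $r$-element subset of $[W]$.

We claim that $\max_{r\le W}|H_r^W-H_r(\bF)|\to0$. For each fixed $r$ the convergence is clear. To treat large $r$, note that since $\A\vee\A=\A$, the union of a sample of families depends only on which of the $d$ values occur in it. For large $W$, a sample of size $r$, drawn either from $\bF$ or without replacement from the list, misses some value with probability at most $d(1-\lambda/2)^r$. All the logarithms lie in $[0,n]$. Hence $|H_r^W-H_r(\bF)|\le 2nd(1-\lambda/2)^r$, and the claim follows. We may therefore fix $W\ge 2$ such that
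\begin{align}
\max_{2\le r\le W}H_r^W<H_1^W,\qquad H_1^W\ge H_1(\bF)-\epsilon,\qquad
\max_i\frac1W\sum_{w=1}^Wp_i(\A_w)\le c(\bF)+\frac\epsilon2.
\label{e_W}
\end{align}

Take disjoint copies of $[n]$, called blocks, indexed by the pairs $(\pi,l)$ with $\pi$ a permutation of $[W]$ and $l\in[k]$. Thus $n'=nkW!$. For $w\in[W]$, let $\G_w$ consist of all sets whose restriction to each block $(\pi,l)$ belongs to $\A_{\pi(w)}$. This family is union-closed. For nonempty $I\subseteq[W]$ put $\G_I:=\bigvee_{w\in I}\G_w$, and let $\G$ be the union of all the families $\G_I$. Since $\G_I\vee\G_J=\G_{I\cup J}$, the family $\G$ is union-closed.

The family $\G_I$ is the product over all blocks of $\bigvee_{w\in I}\A_{\pi(w)}$. As $\pi$ varies, $\pi(I)$ runs equally often through all subsets of size $|I|$, so
\begin{align}
\log|\G_I|=kW!\,H^W_{|I|}.
\end{align}
Thus all $\G_w$ have the same size $M$. By \eqref{e_W}, as $k\to\infty$ we have $M\to\infty$ and $|\G_I|=o(M)$ whenever $|I|\ge2$. Moreover $\G_w\cap\G_{w'}\subseteq\G_{\{w,w'\}}$, because $A=A\cup A$. It follows that $|\G|=(W+o(1))M$.

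The number of members of $\G$ containing the element $i$ of the block $(\pi,l)$ is at most
\begin{align}
M\sum_{w=1}^Wp_i(\A_{\pi(w)})+\sum_{|I|\ge2}|\G_I|=M\sum_{w=1}^Wp_i(\A_w)+o(M),
\end{align}
uniformly over all elements. This gives the first inequality in \eqref{e_real} for large $k$. The second follows from $|\G|\ge M$. The last assertion of the proposition follows from \eqref{e_real} and Example~\ref{ex_full}.
\end{proof}

\section{Equivalence with the Averaging Form}\label{sec_main}

We can now state the main result.

\begin{thm}\label{thm_main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The union-closed sets conjecture holds, that is, $c^*=1/2$.
\item[(ii)] Every union-closed family satisfies the averaging inequality \eqref{e_avg}.
\item[(iii)] For every union-closed family $\F$, and every random set $R$ with $\PP[i\in R]\ge p_i(\F)$ for all $i$,
\begin{align}
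\E\log|\tr_R\F|\ge\tfrac12\log|\F|.
\end{align}
\item[(iv)] Every random family satisfies
\begin{align}
\E\log|\bF_1\vee\bF_2|\ge2\,(1-c(\bF))\;\E\log|\bF|.
\label{e_two}
\end{align}
\item[(v)] There is an $\epsilon>0$ such that $c(\F)\ge1/2$ for every union-closed family $\F$ on $[n]$ with $|\F|\ge\max\{2,2^{(1-\epsilon)n}\}$.
\end{enumerate}
\end{thm}

The idea is to dilute a given family with the two trivial families $\{\emptyset\}$ and $\{[n]\}$, in nearly equal proportions. This moves all frequencies close to $1/2$ and makes unions of three or more copies harmless. At first order in the dilution parameter the mixture neither grows nor shrinks, and the inequality we want appears at second order.

\begin{lem}\label{lem_main}
Let $\bF$ be a random family on $[n]$. Let $R\subseteq[n]$ be a random set independent of $\bF$, with $\PP[i\in R]\ge p_i(\bF)$ for all $i$. Then
\begin{align}
H_2(\bF)+2\,\E\log|\tr_R\bF|\ge\Big(2-200\big(\tfrac12-c^*\big)\Big)H_1(\bF).
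\label{e_lem}
\end{align}
\end{lem}
\begin{proof}
Write $H_r=H_r(\bF)$ and $T=\E\log|\tr_R\bF|$, and put $D:=2H_1-H_2-2T$. If $D\le0$ there is nothing to prove, since $c^*\le1/2$. Otherwise $0<D\le2H_1$, and we set
\begin{align}
m:=\frac1{25},\qquad\delta:=\frac{D}{200H_1}\le\frac1{100}.
\end{align}
Define a random family $\bF'$ by choosing, independently of $\bF$ and $R$, one of four options:
\begin{align}
\bF':=\begin{cases}
\bF&\text{with probability } m,\\
\{[n]\setminus R\}&\text{with probability } m,\\
\{\emptyset\}&\text{with probability } \frac12-m+\delta,\\
\{[n]\}&\text{with probability } \frac12-m-\delta.
\end{cases}
\end{align}
For every $i$ we have
\begin{align}
p_i(\bF')=m\,p_i(\bF)+m\,\PP[i\notin R]+\tfrac12-m-\delta\le\tfrac12-\delta.
\label{e_freq}
\end{align}

We check that $\bF'$ is contracting. Clearly $H_1(\bF')=mH_1>0$. The union of two copies has more than one member only if one copy takes the first option and neither takes the fourth. Since $|\F\vee\{[n]\setminus R\}|=|\tr_R\F|$, we obtain
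\begin{align}
H_2(\bF')&=m^2H_2+2m^2T+2m\big(\tfrac12-m+\delta\big)H_1\\
&=mH_1-m^2D+2m\delta H_1\\
&=mH_1-\Big(\frac1{625}-\frac1{2500}\Big)D<H_1(\bF').
\end{align}
Now let $r\ge3$. If any copy takes the fourth option, the union has a single member. In all other cases the logarithm of its size is at most $\sum_{j=1}^r\log|\bF'_j|$. Therefore
\begin{align}
H_r(\bF')\le r\big(\tfrac12+m+\delta\big)^{r-1}H_1(\bF')\le r\,(0.55)^{r-1}H_1(\bF')\le0.91\,H_1(\bF').
\end{align}
By Proposition~\ref{prop_real} and \eqref{e_freq}, $c^*\le\frac12-\delta$. This is a rearrangement of \eqref{e_lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Assume (i), so that the right side of \eqref{e_lem} is $2H_1(\bF)$. For a fixed family we have $H_1=H_2=\log|\F|$, which gives (iii). For a random family, let $R=[n]$ with probability $c(\bF)$ and $R=\emptyset$ otherwise. Then $\E\log|\tr_R\bF|=c(\bF)H_1(\bF)$, which gives (iv). Statement (v) is a special case of (i).

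To derive (ii) from (iii), take $R=\{i\colon p_i(\F)>U\}$ with $U$ uniform on $[0,1]$. Then $\PP[i\in R]=p_i(\F)$. Since $R$ is an initial segment of $[n]$, we have $\log|\tr_R\F|=\sum_{i\in R}\Delta_i$, and taking expectations gives \eqref{e_avg}.

Each of (ii) and (iv), applied to a fixed family with $|\F|\ge2$, gives $c(\F)\ge1/2$. A family with a single nonempty member has $c(\F)=1$. So each of them implies (i).

It remains to show that (v) fails whenever (i) does. Let $\F$ be a counterexample on $[n]$. By Example~\ref{ex_full} there is a contracting $\bF$ on $[n]$ with $c(\bF)<1/2$. Put $\eta:=H_1(\bF)-\sup_{r\ge2}H_r(\bF)>0$. On $b>\eta$ new points, let $\mathbf B$ be independent of $\bF$, equal to $\{\emptyset\}$ with probability $\eta/(2b)$ and to the power set otherwise. Then
\begin{align}
c(\mathbf B)<\tfrac12,\qquad H_1(\mathbf B)=b-\tfrac\eta2,\qquad H_r(\mathbf B)\le b.
\end{align}
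The quantities $H_r$ add under independent products. Hence the product of $\bF$ and $\mathbf B$ is contracting, has all frequencies below $1/2$, and has $H_1\ge b-\eta/2$. As $b\to\infty$ the ratio $(b-\eta/2)/(n+b)$ tends to 1. Proposition~\ref{prop_real} now provides counterexamples with $\log|\G|/n'$ arbitrarily close to 1.
\end{proof}

\begin{rem}
Power sets give equality in \eqref{e_avg}. The ordering by frequency is essential: for $\{\emptyset,\{1\},\{1,2\}\}$ the inequality fails if the two elements are taken in the opposite order.
\end{rem}

\begin{rem}
Let $\epsilon>0$ and $S:=\{i\colon p_i(\F)>\frac12-\epsilon\}$. Inequality \eqref{e_avg} gives $\frac12\sum_{i\in S}\Delta_i\ge\epsilon\sum_{i\notin S}\Delta_i$, and hence
\begin{align}
|S|\ge\log|\tr_S\F|\ge\frac{2\epsilon}{1+2\epsilon}\log|\F|.
\end{align}
Thus if every union-closed family has one element of frequency at least $1/2$, then every such family has $\Omega(\epsilon\log|\F|)$ elements of frequency above $\frac12-\epsilon$.
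\end{rem}

\begin{rem}
The conjecture is known for $n\le12$ \cite{VZ}. That verification does not cover (ii) or (iv) on the same ground sets, because Proposition~\ref{prop_real} enlarges the ground set. For each $n$, statement (iv) is an inequality in finitely many variables, and a violation for any $n$ would disprove the conjecture. Statement (v) should be compared with the results for families containing a fixed large proportion of all subsets \cite{BBE,Kar}: extending them to $2^{(1-\epsilon)n}$ members is as hard as the whole problem.
\end{rem}

\section{Strict Improvement of Counterexamples}\label{sec_strict}

A family can also be made random by splitting it according to one element. This leaves the frequencies unchanged, and it gives a contracting random family whenever that element has frequency strictly between $0$ and $1/2$.

\begin{thm}\label{thm_strict}
Let $\F$ be a union-closed family with a nonempty member, and suppose that $c:=c(\F)<1/2$. Then
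\begin{align}
c^*\le c-\frac{c^2\,\bar c\,\log(\bar c/c)}{\log|\F|}<c.
\label{e_strict}
\end{align}
\end{thm}
\begin{proof}
Put $N:=|\F|\ge2$ and $\eta:=c\bar c\log(\bar c/c)>0$. Choose an element $i$ of frequency $c$. Let $\F_1$ consist of the members containing $i$, and let $\F_0$ consist of the others. Both are union-closed, and $\F_0\vee\F_1\subseteq\F_1$.

Let $\bF$ equal $\F_1$ with probability $c$, and $\F_0$ otherwise. Then $c(\bF)=c$ and
\begin{align}
H_1(\bF)=\bar c\log(\bar cN)+c\log(cN)=\log N-h(c).
\end{align}
The union of $r$ copies is contained in $\F_1$ unless every copy equals $\F_0$. For $r\ge2$ this gives
\begin{align}
H_r(\bF)&\le\bar c^{\,r}\log(\bar cN)+(1-\bar c^{\,r})\log(cN)\\
&=H_1(\bF)-(\bar c-\bar c^{\,r})\log(\bar c/c)\le H_1(\bF)-\eta.
\label{e_gap}
\end{align}

We now use this gap to lower all the frequencies. Proposition~\ref{prop_gil} gives $c\ge0.38$, so $\eta<\frac14$ and $h(c)>\frac12>2\eta$. Put $\delta:=\eta/\log N$. Let $\bF'$ equal $\{\emptyset\}$ with probability $\delta$, and $\bF$ otherwise. Then $c(\bF')=\bar\delta c$ and $H_1(\bF')=\bar\delta H_1(\bF)$. Among $r\ge2$ copies of $\bF'$, at least two come from $\bF$ with probability at least $\bar\delta^2$. By \eqref{e_gap},
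\begin{align}
H_r(\bF')\le H_1(\bF)-\bar\delta^2\eta .
\end{align}
On the other hand,
\begin{align}
\bar\delta^2\eta=\delta\,\bar\delta^2\log N\ge\delta(\log N-2\eta)>\delta(\log N-h(c))=\delta H_1(\bF).
\end{align}
Hence $\bF'$ is contracting, and Proposition~\ref{prop_real} gives $c^*\le\bar\delta c$, which is \eqref{e_strict}.
\end{proof}

\begin{cor}
The union-closed sets conjecture holds if and only if the infimum defining $c^*$ is attained.
\end{cor}
\begin{proof}
If $c^*=1/2$, it is attained by $\{\emptyset,\{1\}\}$. If $c^*<1/2$, a family attaining it would contradict Theorem~\ref{thm_strict}.
\end{proof}

\begin{rem}
Theorem~\ref{thm_strict} improves any universal lower bound below $1/2$, however it was proved, by $\Omega(1/\log|\F|)$ for each individual family. For comparison, the size-dependent correction in \cite{Jia} comes from an entropy gain of order $|\F|^{-2}\log|\F|$. Iterating the theorem does not give a contradiction, because the size of the family grows too quickly at each step.
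\end{rem}

\section{Unconditional Inequalities}\label{sec_uncond}

In this section we prove inequalities that are sharp for power sets and do not depend on the conjecture.

\subsection{Intervals}

An \emph{interval} is a family $[C,D]:=\{A\colon C\subseteq A\subseteq D\}$ with $C\subseteq D$.

\begin{prop}
Inequality \eqref{e_two} holds for every random family whose values are intervals. Consequently, if a union-closed family with $N$ members can be partitioned into $M<N$ intervals, then
\begin{align}
c(\F)\ge1-\frac{\log N}{2(\log N-\log M)}.
\label{e_int}
\end{align}
In particular $c(\F)\ge\frac12-o(1)$ when $M=N^{o(1)}$.
\end{prop}
\begin{proof}
For $\bF=[C,D]$ put $m_i:=\PP[i\in D\setminus C]$ and $z_i:=\PP[i\notin D]$. Then $H_1(\bF)=\sum_im_i$ and $1-p_i(\bF)=z_i+m_i/2$. Since $[C,D]\vee[C',D']=[C\cup C',D\cup D']$,
\begin{align}
H_2(\bF)=\sum_i(m_i^2+2m_iz_i)=2\sum_im_i\,(1-p_i(\bF)),
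\end{align}
which implies \eqref{e_two}. For the second assertion, let $\bF$ be the part containing a uniformly random member of $\F$. Then $c(\bF)=c(\F)$ and $H_1(\bF)\ge\log N-\log M$. Also $H_2(\bF)\le\log N$, since $\F$ is union-closed. Now \eqref{e_int} follows from \eqref{e_two}.
\end{proof}

\subsection{A Refinement of Reimer's Theorem}\label{sec_reimer}

Let $\lambda\ge1$, and write $|x|$ for the number of ones in $x$. We call a nonzero function $g\colon\{0,1\}^n\to[0,\infty)$ \emph{$\lambda$-increasing} if its support is union-closed and
\begin{align}
g(y)\ge\lambda^{|y|-|x|}g(x)\qquad\text{for all } x\le y \text{ in the support.}
\end{align}
The indicator of a union-closed family is $1$-increasing. Put $s_\lambda:=\lambda/(1+\lambda)$ and
\begin{align}
\phi_\lambda(p):=\begin{cases}p\,h(s_\lambda)/s_\lambda,&0\le p\le s_\lambda,\\ h(p),&s_\lambda\le p\le1.\end{cases}
\end{align}
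This function is concave, since $h(s)/s\ge h'(s)$ for every $s\in(0,1)$.

\begin{thm}\label{thm_reimer}
If the law of $X$ is $\lambda$-increasing, then $H(X)\le\sum_{i=1}^n\phi_\lambda(\E[X_i])$.
\end{thm}
For $\lambda=1$ we have $\phi_1(p)\le2p$, with strict inequality for $p>1/2$. So Theorem~\ref{thm_reimer} strengthens Proposition~\ref{prop_rei}.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $g$ be the law of $X=(X',X_n)$, and put $g_b(x):=g(x,b)$. If $p:=\E[X_n]=0$, we delete the last coordinate. Otherwise let $\U$ be the support of $g_1$, and put
\begin{align}
u:=\PP[X'\in\U],\qquad s:=\PP[X_n=1\,|\,X'\in\U]=p/u.
\end{align}
Since $g_1\ge\lambda g_0$ on $\U$, we have $s\ge s_\lambda$. Note also that if $x\in\U$, $y\ge x$, and $y$ is a possible value of $X'$, then $y\in\U$. Indeed, the support of $g$ contains $(y,b)$ for some $b$, and so it contains $(x,1)\vee(y,b)=(y,1)$.

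Define $\xi:=X_n$ if $X'\in\U$, and let $\xi$ be an independent ${\rm Bern}(s)$ variable otherwise. Then $\xi\sim{\rm Bern}(s)$. Given $\xi=1$, and given $\xi=0$ when $s<1$, the law of $X'$ is proportional respectively to
\begin{align}
g_1+s\,g_01_{\U^c}\qquad\text{and}\qquad g_01_{\U}+\bar s\,g_01_{\U^c}.
\label{e_pieces}
\end{align}
Both functions are $\lambda$-increasing. Their supports are the projection of the support of $g$ and the support of $g_0$, and these are union-closed. The required inequality for $x\le y$ is inherited from $g$ when both points lie in $\U$ or both lie outside it. The only remaining case is $x\notin\U$ and $y\in\U$. There it follows from $g(y,b)\ge\lambda^{|y|-|x|}g(x,0)$, valid when $(y,b)$ is in the support, together with $s,\bar s\le1$.

The vector $X$ is a function of $(X',\xi)$, and $H(\xi|X)=\bar u\,h(s)$. Computing $H(X',\xi)$ in two ways gives
\begin{align}
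H(X)=u\,h(s)+H(X'|\xi).
\end{align}
By concavity and $\phi_\lambda(0)=0$, we have $u\,h(s)=u\,\phi_\lambda(s)\le\phi_\lambda(us)=\phi_\lambda(p)$. The induction hypothesis for the laws in \eqref{e_pieces}, followed by Jensen's inequality, gives $H(X'|\xi)\le\sum_{i<n}\phi_\lambda(\E[X_i])$.
\end{proof}

\subsection{The Z-channel}\label{sec_z}

Gilmer's argument requires a lower bound on the information that $X\vee Y$ retains about $X$. When $Y$ is product noise we can determine the optimal bound for union-closed families.

\begin{thm}\label{thm_z}
Let $X$ be uniform on a union-closed family $\F$. Let $Y$ be independent of $X$, with i.i.d.\ ${\rm Bern}(t)$ coordinates, where $0<t\le1$. Then
\begin{align}
H(X\,|\,X\vee Y)\le\frac{1+t}{2}\,h\Big(\frac{t}{1+t}\Big)\log|\F|,
\label{e_z}
\end{align}
with equality when $\F$ is a power set.
\end{thm}
\begin{proof}
Attach independent exponential clocks of rate 1 to the coordinates. Let $Z_\tau$ have a zero at $i$ exactly when $X_i=0$ and the $i$-th clock has rung by time $\tau$. Then $(X,Z_\tau)$ has the law of $(X,X\vee Y)$ with $t=e^{-\tau}$. Put $F(\tau):=H(X|Z_\tau)$ and $q_i:=\PP[X_i=0|Z_\tau]$. The function $F$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$.

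Since $X\to Z_{\tau+\delta}\to Z_\tau$ is a Markov chain,
\begin{align}
F(\tau)-F(\tau+\delta)=H(Z_{\tau+\delta}|Z_\tau)-H(Z_{\tau+\delta}|X,Z_\tau).
\end{align}
Given $Z_\tau$, a coordinate that still equals 1 turns to 0 in the next $\delta$ units of time with probability $\delta q_i+O(\delta^2)$. Two such changes occur with probability $O(\delta^2)$. Up to $o(\delta)$, this coordinate therefore contributes $\delta q_i\log\frac{e}{\delta q_i}$ to the first entropy and $\delta q_i\log\frac e\delta$ to the second. Coordinates already equal to 0 have $q_i=1$. Thus
\begin{align}
-F'(\tau)=\sum_{i=1}^n\E\Big[q_i\log\frac1{q_i}\Big].
\label{e_der}
\end{align}

Put $\lambda:=e^\tau$ and $s:=s_\lambda$. Given $Z_\tau=z$, the law of $X$ is proportional to $\lambda^{|x|}$ on $\{x\in\F\colon x\le z\}$, so it is $\lambda$-increasing. We claim that for all $p\in[0,1]$,
\begin{align}
\bar p\log\frac1{\bar p}\ge\theta(\tau)\,\phi_\lambda(p),\qquad\text{where }\theta(\tau):=\frac{\bar s\log(1/\bar s)}{h(s)}.
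\label{e_theta}
\end{align}
Equality holds at $p=0$, $p=s$ and $p=1$. On $[0,s]$ the left side is concave and the right side is linear, so the claim holds there. On $[s,1)$ we use
\begin{align}
\frac{h(p)}{\bar p\log(1/\bar p)}=1+\frac{\psi(p)}{\psi(\bar p)},\qquad\psi(x):=\frac{\log(1/x)}{1-x}.
\end{align}
Since $\psi$ is decreasing, this ratio is decreasing in $p$, and \eqref{e_theta} follows.

Combining \eqref{e_der}, \eqref{e_theta} and Theorem~\ref{thm_reimer}, we obtain $-F'\ge\theta F$. For a single fair bit the corresponding function is $F_1(\tau)=\frac{1+t}{2}h(s)$, where $s=1/(1+t)$, and \eqref{e_der} gives $-F_1'=\theta F_1$. Hence $F/F_1$ is nonincreasing. Its value at $\tau=0$ is $\log|\F|$, which proves \eqref{e_z}. For a power set the coordinates are independent, and $F=F_1\log|\F|$.
\end{proof}

\begin{rem}
For arbitrary families no bound of the form \eqref{e_z} holds with a factor below 1, as one sees from the sets of size $\lfloor an\rfloor$ with $a$ small and $n$ large. Theorem~\ref{thm_z} thus uses union-closedness in a different way from the estimate $H(X\vee Y)\le\log|\F|$ on which the coupling arguments rely. Our proof needs the coordinates of $Y$ to be independent. We do not know whether \eqref{e_z} remains true when $Y$ is an independent member of a family with $c(\F)\le t$.
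\end{rem}

\begin{thebibliography}{AHS24}

\bibitem[AHS24]{AHS}
R.~Alweiss, B.~Huang, and M.~Sellke.
\newblock Improved lower bound for Frankl's union-closed sets conjecture.
\newblock {\em Electron. J. Combin.}, 31(3):P3.35, 2024.

\bibitem[BBE13]{BBE}
I.~Balla, B.~Bollob\'as, and T.~Eccles.
\newblock Union-closed families of sets.
\newblock {\em J. Combin. Theory Ser. A}, 120:531--544, 2013.

\bibitem[BS15]{BS}
H.~Bruhn and O.~Schaudt.
\newblock The journey of the union-closed sets conjecture.
\newblock {\em Graphs Combin.}, 31:2043--2074, 2015.

\bibitem[Cam22]{Cam}
S.~Cambie.
\newblock Better bounds for the union-closed sets conjecture using the entropy approach.
\newblock arXiv:2212.12500, 2022.

\bibitem[CE22]{CE}
Y.~Chen and R.~Eldan.
\newblock Localization schemes: a framework for proving mixing bounds for Markov chains.
\newblock In {\em Proc. FOCS}, 2022.

\bibitem[CL22]{CL}
Z.~Chase and S.~Lovett.
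\newblock Approximate union closed conjecture.
\newblock arXiv:2211.11689, 2022.

\bibitem[CS26]{CS}
S.~Costa and A.~Sadhu.
\newblock Beyond Liu's 0.382709 threshold for the union-closed sets conjecture.
\newblock arXiv:2610.02295, 2026.

\bibitem[EIL23]{EIL}
D.~Ellis, M.-R.~Ivan, and I.~Leader.
\newblock Small sets in union-closed families.
\newblock {\em Electron. J. Combin.}, 30(1):P1.8, 2023.

\bibitem[Ell20]{Ell20}
D.~Ellis.
\newblock Union-closed families with small average overlap densities.
\newblock arXiv:2012.03235, 2020.

\bibitem[Ell22]{Ell22}
D.~Ellis.
\newblock Note: a counterexample to a conjecture of Gilmer which would imply the union-closed conjecture.
\newblock arXiv:2211.12401, 2022.

\bibitem[Gil22]{Gil}
J.~Gilmer.
\newblock A constant lower bound for the union-closed sets conjecture.
\newblock arXiv:2211.09055, 2022.

\bibitem[Gow16]{Gow}
T.~Gowers and contributors.
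\newblock Polymath11: posts on Frankl's union-closed conjecture.
\newblock Gowers's Weblog, 2016.

\bibitem[Jia26]{Jia}
Y.~Jiang.
\newblock Entropy bounds and global couplings for union-closed families.
\newblock arXiv:2609.08291, 2026.

\bibitem[Kar17]{Kar}
I.~Karpas.
\newblock Two results on union-closed families.
\newblock arXiv:1708.01434, 2017.

\bibitem[Liu23]{Liu}
J.~Liu.
\newblock Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling.
\newblock arXiv:2306.08824, 2023.

\bibitem[Peb22]{Peb}
L.~Pebody.
\newblock Extension of a method of Gilmer.
\newblock arXiv:2211.13139, 2022.

\bibitem[Rei03]{Rei}
D.~Reimer.
\newblock An average set size theorem.
\newblock {\em Combin. Probab. Comput.}, 12:89--93, 2003.

\bibitem[Saw22]{Saw}
W.~Sawin.
\newblock An improved lower bound for the union-closed set conjecture.
\newblock arXiv:2211.11504, 2022.

\bibitem[Til26]{Til}
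\newblock A tilted entropy lemma for union-closed families.
\newblock arXiv:2612.17059, 2026.

\bibitem[VZ17]{VZ}
B.~Vu\v{c}kovi\'c and M.~\v{Z}ivkovi\'c.
\newblock The 12-element case of Frankl's conjecture.
\newblock {\em IPSI Trans. Internet Research}, 13:65--71, 2017.

\bibitem[Wan26]{Wan}
Y.~Wang.
\newblock The weighted union-set conjecture is false.
\newblock arXiv:2609.25101, 2026.

\bibitem[Yu23]{Yu}
L.~Yu.
\newblock Dimension-free bounds for the union-closed sets conjecture.
\newblock {\em Entropy}, 25(5):767, 2023.

\end{thebibliography}
\end{document}
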